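# Regular operators between the $L_p$-spaces of arbitrary von Neumann algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pisier's decomposition, extension and interpolation theorems for regular operators assume that the underlying von Neumann algebras are hyperfinite and semifinite. We prove isometric versions of all three for arbitrary algebras $M,N$ and for maps $L_p(M)\to L_q(N)$ with $q\le p$. Regularity must then be tested on maximal tensor products instead of matrices. For every pair $(p,q)$ we determine the algebras $N$ for which matrices suffice; when $q\le p$ they are exactly the injective ones. Finally, matrix regularity on $L_p$ implies complete boundedness if and only if $p\ge2$, which answers a question of Le Merdy and Zadeh.

**Plan**

§0. Introduction.
§1. Background on non-commutative $L_p$-spaces.
§2. Completely positive maps and changes of density.
§3. Main results.
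§4. Converses and applications.

## §0. Introduction.

An operator between classical $L_p$-spaces is a linear combination of positive operators exactly when its tensor products with the identities of the spaces $\ell_\infty^n$ are uniformly bounded. In [P1], Pisier replaced $\ell^n_\infty$ by the matrix algebra $M_n$ and called the resulting maps regular. For hyperfinite semifinite algebras he proved three theorems. Regular maps are the linear combinations of bounded completely positive (c.p.) maps, they extend from subspaces, and they form a complex interpolation scale. Our aim is to remove the hypotheses on the algebras and to allow two different exponents.

Let $M,N$ be von Neumann algebras and let $\mathcal C$ be a $C^*$-algebra. For $X\in L_p(M)\otimes\mathcal C$ put
$$\|X\|_{L_p(M;\mathcal C)}=\inf\{\|a\|_{2p}\|t\|_{\max}\|a'\|_{2p}\},\tag{0.1}$$
where the infimum is over all factorizations $X=a^*ta'$ with $a,a'\in L_{2p}(M)$ and $t\in M\otimes\mathcal C$. For $\mathcal C=M_n$ and $M$ hyperfinite and semifinite, this is Pisier's norm [P2].

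If $S\subset L_p(M)$ is a subspace and $u\colon S\to L_q(N)$ is linear, let $\|u\|_{\mathcal C}$ be the norm of $u\otimes I_{\mathcal C}$ for the norms (0.1). Set
$$\|u\|_r=\sup_n\|u\|_{M_n},\qquad \|u\|_{mr}=\sup_{\mathcal C}\|u\|_{\mathcal C}.$$
We call $u$ *regular* if $\|u\|_r<\infty$ and *max-regular* if $\|u\|_{mr}<\infty$.

A map $u\colon L_p(M)\to L_q(N)$ is *decomposable* if it is a linear combination of bounded c.p. maps. Equivalently [H, JR], there are bounded maps $v_1,v_2$ such that
$$V=\begin{pmatrix}v_1&u\\u^\circ&v_2\end{pmatrix}\colon L_p(M_2(M))\to L_q(M_2(N))\tag{0.2}$$
is c.p., where $u^\circ(h)=u(h^*)^*$ and $V$ acts entrywise. The norm $\|u\|_{dec}$ is the infimum of $\max(\|v_1\|,\|v_2\|)$.

**Theorem 0.1.** *Let $M,N$ be arbitrary and let $1\le q\le p\le\infty$. For a linear map $u\colon S\to L_q(N)$ on a subspace $S\subset L_p(M)$, the following are equivalent.*

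*(i) $u$ is max-regular.*

*(ii) $\|u\|_{N^{op}}<\infty$.*

*(iii) $u$ has a decomposable extension $\tilde u\colon L_p(M)\to L_q(N)$.*

*Moreover $\|u\|_{mr}=\|u\|_{N^{op}}=\min\|\tilde u\|_{dec}$. If $N$ is injective, this number equals $\|u\|_r$.*

Let $\mathcal D_{p,q}$ be the Banach space of decomposable maps $L_p(M)\to L_q(N)$, required to be normal when $p=\infty$. These spaces are made compatible by choosing weights on $M$ and $N$, as explained in §3. Any faithful normal state or faithful normal semifinite trace may be used, and suitable weights exist on every algebra.

**Theorem 0.2.** *Let $M,N$ be arbitrary. Let $1\le q_j\le p_j\le\infty$ $(j=0,1)$ and $0<\theta<1$. Define $p,q$ by $\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1}$ and $\frac1q=\frac{1-\theta}{q_0}+\frac\theta{q_1}$, and assume $1<q\le p<\infty$. Then, for Calderón's upper method,*
$$(\mathcal D_{p_0,q_0},\mathcal D_{p_1,q_1})^\theta=\mathcal D_{p,q}\quad\text{isometrically}.$$
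*In particular $(\mathcal D_{\infty,\infty},\mathcal D_{1,1})^{1/p}=\mathcal D_{p,p}$ for $1<p<\infty$.*

For injective $M,N$, the last two endpoint spaces are spaces of completely bounded (c.b.) maps, and we recover Pisier's formula. The next theorem shows exactly when the matrix definition of regularity is adequate.

**Theorem 0.3.** *Fix $1\le p,q\le\infty$ and a von Neumann algebra $N$. The following are equivalent.*

*(i) For every $M$, every regular map $L_p(M)\to L_q(N)$ is decomposable.*

*(ii) The same holds for $M=B(\ell_2)$.*

*(iii) $N$ is injective (if $q\le p$), finite dimensional (if $p<q<\infty$), or subhomogeneous (if $p<q=\infty$).*

**Theorem 0.4.** *If $2\le p\le\infty$, every regular map $u\colon L_p(M)\to L_p(N)$ satisfies $\|u\|_{cb}\le\|u\|_r$. For each $1\le p<2$ there is a regular map between semifinite $L_p$-spaces which is not c.b.*

Here $\|u\|_{cb}$ is computed with the norms of the spaces $L_p(M_n(M))$ and $L_p(M_n(N))$.

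We now compare with earlier work. For $p=q=\infty$, Theorem 0.1 is due to Kirchberg (see [P3, §14]) and Theorem 0.3 to Haagerup [H]. Arhancet and Kriegler [AK] proved $\|u\|_r=\|u\|_{dec}$ in Pisier's setting. Junge and Ruan [JR] described the decomposable norm of finite rank maps for general algebras and $p=q$. Neuhardt [N] proved that regular maps are decomposable when $N$ is injective and either $p=\infty$ or $q=1$, and gave a counterexample for $2p<q<\infty$.

Recently Coine, Laforge and Ricard [CLR] obtained Schur tests for positive maps on the $L_p$-spaces of finite algebras. They deduced that $\|u\|_{cb}=\|u\|$ for c.p. maps in the semifinite case. For tracial algebras and $p=q$, our Theorem 2.4 and the last step in the proof of Theorem 0.2 overlap with their work.

Section 1 fixes notation. Section 2 contains the two main tools, a form of Lieb's concavity theorem and a Schur test. Theorems 0.1 and 0.2 are proved in section 3, and Theorems 0.3 and 0.4 in section 4.

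## §1. Background on non-commutative $L_p$-spaces.

We use Haagerup's spaces [Te], with the functional $\mathrm{tr}$ on $L_1$. The exponent conjugate to $p$ is $p'$. Tensor products are algebraic, and powers of positive operators are taken on their supports. We need four standard facts; see [Te, J, R, Ta, Ko].

**(A)** If $h\in L_s(M)$, $s<\infty$, and a bounded net $x_i\in M$ tends strongly to $x$, then $\|x_ih-xh\|_s\to0$. The map $A\mapsto A^{1/s}$ is uniformly continuous on bounded subsets of $L_1(M)_+$.

**(B)** Let $a,a'\in L_s(M)_+$. The map $x\mapsto axa'$ is injective on $\mathrm{supp}(a)\,M\,\mathrm{supp}(a')$. If $f_i\in L_s(M)$ and $\sum f_i^*f_i\le a^2$, then $f_i=c_ia$ with $c_i\in M\,\mathrm{supp}(a)$ and $\sum c_i^*c_i\le1$. This gives the triangle inequality for (0.1).

**(C)** For $0<\sigma\le1$, the map $h\mapsto h^\sigma$ is operator monotone and operator concave. If $0\le h\le k$ in $L_s(M)$, then $z\mapsto h^zk^{-z}$ takes values in the unit ball of $M$ for $0\le\mathrm{Re}\,z\le1/2$. It is strongly continuous on this strip and analytic inside.

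**(D)** (Kosaki.) If $A\in L_1(M)_+$ is faithful, the norms $x\mapsto\|xA^{1/2p}\|_{2p}$ on $M$, $1\le p\le\infty$, form an isometric complex interpolation scale with parameter $1/p$. So do the norms $x\mapsto\|A^{1/2p}x\|_{2p}$.

For $\xi=\sum a_i\otimes b_i$ and $\eta=\sum a'_j\otimes b'_j$ in $L_{2p}(M)\otimes L_{2q'}(N)$, put
$$[\xi,\eta]=\sum_{i,j}a_i^*a_j'\otimes b_j'b_i^*\in L_p(M)\otimes L_{q'}(N).$$
The algebra $M\otimes N^{op}$ acts by $(x\otimes y)(a\otimes b)=xa\otimes by$, and $[t\xi,\eta]=[\xi,t^*\eta]$. We also write $x\xi y$ for $(x\otimes y)\xi$. A map $u$ is viewed as a bilinear form through $\langle u,h\otimes k\rangle=\mathrm{tr}(u(h)k)$.

Positive matrices over $L_p(M)$ are sums of matrices $(a_i^*a_j)$, and positivity over $L_q(N)$ can be tested by duality. Hence $v$ is c.p. iff $\langle v,[\xi,\xi]\rangle\ge0$ for all $\xi$. Likewise, the map (0.2) is c.p. iff
$$2|\langle u,[\xi,\eta]\rangle|\le\langle v_1,[\xi,\xi]\rangle+\langle v_2,[\eta,\eta]\rangle\quad\text{for all }\xi,\eta.\tag{1.1}$$
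For $v$ c.p., $\langle v,[\xi,\eta]\rangle$ is a semi-inner product for which the action above is a $*$-representation. Therefore
$$|\langle v,[\xi,t\xi]\rangle|\le\|t\|_{\max}\langle v,[\xi,\xi]\rangle.\tag{1.2}$$

When $q'=\infty$, a bounded bilinear form may be replaced by its *normal part* in the second variable. The normal part of $\phi\in N^*$ is $y\mapsto\lim\phi(e_iye_i)$, where the positive contractions $e_i\in N$ tend strongly to the central projection of $N^{**}$ supporting $N_*$. So this operation is contractive and preserves (1.1). It does not change a functional on a corner of $N$ on which it is already normal. The same applies to the first variable when $p=\infty$. If both operations are performed in turn, the result is separately normal: the second one decreases $v_1,v_2$, and these control $u$ by (1.1).

Finally, for $u\colon S\to L_q(N)$ let
$$\nu(u)=\sup|\langle u,[a\otimes b,\ t(a'\otimes b')]\rangle|.\tag{1.3}$$
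Here $a,a'$ run over the unit ball of $L_{2p}(M)$ and $b,b'$ over that of $L_{2q'}(N)$. The element $t\in M\otimes N^{op}$ satisfies $\|t\|_{\max}\le1$ and $a^*ta'\in S\otimes N^{op}$.

## §2. Completely positive maps and changes of density.

**Proposition 2.1.** *Let $p,q$ be arbitrary. If $\tilde u$ is a decomposable extension of $u\colon S\to L_q(N)$, then*
$$\nu(u)\le\|u\|_{N^{op}}\le\|u\|_{mr}\le\|\tilde u\|_{dec}.$$
*The first two inequalities hold for every $u$. If $N$ is injective, then also $\nu(u)\le\|u\|_r$.*

**Proof.** For $b,b'\in L_{2q'}(N)$ define $\Lambda(h\otimes y)=\mathrm{tr}(hb'yb^*)$ on $L_q(N)\otimes N^{op}$. Then $\Lambda(c^*wc')=\langle cb,w(c'b')\rangle$, where $N\otimes N^{op}$ acts on $L_2(N)$ by left and right multiplication. So $\Lambda$ has norm at most $\|b\|\|b'\|$ on $L_q(N;N^{op})$. The quantity in (1.3) is $|\Lambda((u\otimes I)(a^*ta'))|$, whence $\nu(u)\le\|u\|_{N^{op}}$.

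If $N$ is injective, the identity of $N^{op}$ is a point-weak$^*$ limit of products $\beta_i\alpha_i$ of c.p. contractions through matrix algebras (see [BO]). Since c.p. contractions tensorize for the maximal norm, $(u\otimes\beta_i\alpha_i)(a^*ta')$ has norm at most $\|u\|_r$. As $\Lambda$ is normal in $y$, we obtain $\nu(u)\le\|u\|_r$.

Now let $V$ be as in (0.2) for $\tilde u$, and fix $a,a'\in L_{2p}(M)$. Put $c=v_1(a^*a)^{1/2}$ and $c'=v_2(a'^*a')^{1/2}$, and let $\mathbf a=\mathrm{diag}(a,a')$, $\mathbf c=\mathrm{diag}(c,c')$. By (B),
$$V(\mathbf a^*x\mathbf a)=\mathbf c\,\Theta(x)\,\mathbf c$$
for a c.p. contraction $\Theta\colon M_2(M)\to M_2(N)$. The upper right corner $\Theta_{12}$ of $\Theta$ tensorizes contractively for the maximal norm, and
$$(\tilde u\otimes I)(a^*ta')=c\,(\Theta_{12}\otimes I)(t)\,c'.$$
Since $\|c\|\|c'\|\le(\|v_1\|\|v_2\|)^{1/2}\|a\|\|a'\|$, the last inequality follows. ∎

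The next lemma is a version of the concavity theorem of Lieb and Ando [Li, An] for the maximal tensor product. Proofs of that theorem by interpolation go back to Uhlmann [U], and it was applied to $p\to q$ norms of c.p. maps between matrix algebras in [DJKR].

**Lemma 2.2.** *Let $H_l,H\in L_{s_1}(M)_+$ and $K_l,K\in L_{s_2}(N)_+$, $1\le l\le L$, satisfy $\sum H_l\le H$ and $\sum K_l\le K$. For $0<\theta<1$ put*
$$c_l=H_l^{\theta/2}H^{-\theta/2},\qquad d_l=K^{-(1-\theta)/2}K_l^{(1-\theta)/2}.$$
*Then $w=\sum c_l^*c_l\otimes d_ld_l^*$ has norm at most $1$ in $M\otimes_{\max}N^{op}$.*

**Proof.** Replace $\theta$ by $z$, with $0<\sigma=\mathrm{Re}\,z<1$. By (C), the column $\Gamma(z)=(c_l(z)\otimes d_l(z))_l$ is a bounded analytic function over $M\otimes_{\max}N^{op}$, and $w=\Gamma(\theta)^*\Gamma(\theta)$. Operator concavity gives $\sum H_l^\sigma\le L^{1-\sigma}H^\sigma$, so that $\sum c_l(z)^*c_l(z)\le L^{1-\sigma}$. Similarly $\sum d_l(z)d_l(z)^*\le L^\sigma$. All the $c_l(z),d_l(z)$ are contractions, hence
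$$\|\Gamma(z)\|^2\le\min(L^\sigma,L^{1-\sigma}).$$
The three lines lemma between $\sigma=\varepsilon$ and $\sigma=1-\varepsilon$ yields $\|w\|\le L^\varepsilon$. Let $\varepsilon\to0$. ∎

Note that, in the notation of the lemma,
$$\sum H_l^\theta\otimes K_l^{1-\theta}=[\xi,w\xi]\quad\text{with }\xi=H^{\theta/2}\otimes K^{(1-\theta)/2}.\tag{2.1}$$

**Lemma 2.3.** *Let $q\le p$. Suppose $\sum_m[\xi_m,\xi_m]=\sum_{l\ge1}h_l\otimes k_l$ (finite sums), with $h_l\in L_p(M)_+$, $k_l\in L_{q'}(N)_+$ and $\sum\|h_l\|\|k_l\|<\lambda$. Then there are $a\in L_{2p}(M)_+$, $b\in L_{2q'}(N)_+$ and $t_m\in M\,\mathrm{supp}(a)\otimes\mathrm{supp}(b)\,N$ such that*
$$\|a\|^2\|b\|^2\le\lambda,\qquad\xi_m=t_m(a\otimes b),\qquad\Big\|\sum t_m^*t_m\Big\|_{\max}\le1.$$

**Proof.** Let $f_i\otimes g_i$ be the elementary tensors occurring in the $\xi_m$. Put $h_0=\varepsilon\sum f_i^*f_i$ and $k_0=\varepsilon\sum g_ig_i^*$, with $\varepsilon$ so small that the numbers $\lambda_l=\|h_l\|\|k_l\|$, $l\ge0$, have sum at most $\lambda$. We discard zero terms.

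Suppose first that $[1/p,1/q]$ contains some $\theta\in(0,1)$. Rescale so that $\|h_l\|=\lambda_l^\theta$ and $\|k_l\|=\lambda_l^{1-\theta}$. Put
$$H=\sum_{l\ge0}h_l^{1/\theta},\quad K=\sum_{l\ge0}k_l^{1/(1-\theta)},\quad a=H^{\theta/2},\quad b=K^{(1-\theta)/2}.$$
Since $p\theta\ge1$ and $q'(1-\theta)\ge1$, the triangle inequality gives $\|H\|_{p\theta}\le\lambda$ and $\|K\|_{q'(1-\theta)}\le\lambda$. Thus $\|a\|^2\|b\|^2\le\lambda$. By (2.1),
$$\sum_{l\ge1}h_l\otimes k_l=[a\otimes b,w(a\otimes b)]$$
with $\|w\|_{\max}\le1$ and $w$ supported by $\mathrm{supp}(a)\otimes\mathrm{supp}(b)$.

The remaining cases are $p=q=\infty$ and $p=q=1$. In the first, normalize $\|h_l\|=1$ and take $a=1$, $b=(\sum_{l\ge0}k_l)^{1/2}$. The same identity then follows from (B). The second case is symmetric.

In all cases $h_0\le a^2$ and $k_0\le b^2$. By (B), $\xi_m=t_m(a\otimes b)$ with the required supports. The injectivity in (B) forces $\sum t_m^*t_m=w$. ∎

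We turn to the Schur test. For classical positive kernels, the existence of test functions is due to Gagliardo [G]; see [CLR] for finite von Neumann algebras.

**Theorem 2.4.** *Let $M,N$ be $\sigma$-finite and $1<q\le p<\infty$. Let $v\colon L_p(M)\to L_q(N)$ be c.p. with $\|v\|<1$. Then there are faithful $A\in L_1(M)_+$ and $B\in L_1(N)_+$, with $\mathrm{tr}A\le1$ and $\mathrm{tr}B\le1$, such that*
$$v(A^{1/p})\le B^{1/q},\qquad v^*(B^{1/q'})\le A^{1/p'}.$$

**Proof.** Fix densities $D,E$ of faithful normal states on $M,N$, and fix $0<\varepsilon<1-\|v\|$. On $L_1(M)_+\times L_1(N)_+$ define
$$\Psi_0(A,B)=\mathrm{tr}\big(v(A^{1/p})B^{1/q'}\big)-\frac{\mathrm{tr}A}p-\frac{\mathrm{tr}B}{q'},$$
$$\Psi(A,B)=\Psi_0(A,B)+\varepsilon\,\mathrm{tr}(D^{1/p'}A^{1/p})+\varepsilon\,\mathrm{tr}(E^{1/q}B^{1/q'}).$$

The function $\Psi$ is concave. Indeed, let $A=\sum\lambda_lA_l$ and $B=\sum\lambda_lB_l$ be convex combinations, and put $\kappa=p'/q'\le1$. For the first term of $\Psi_0$, apply (2.1) and (1.2) with
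$$\theta=1/p,\quad H_l=\lambda_lA_l,\quad H=A,\quad K_l=\lambda_lB_l^\kappa,\quad K=B^\kappa.$$
The other terms are concave by (C).

By (A), $\Psi$ is uniformly continuous on bounded sets. By Young's inequality and $\|v\|<1$, it tends to $-\infty$ as $\mathrm{tr}A+\mathrm{tr}B\to\infty$. We claim that it attains its supremum.

Take a maximizing sequence and a weak$^*$ cluster point of it in $M^*\times N^*$. Let $(A,B)$ be the normal part of this cluster point. By Takesaki's criterion for singular functionals [Ta, III.3.8], there are projections $e_k\uparrow1$ in $M$ and $f_k\uparrow1$ in $N$ on which the singular parts vanish. After multiplication by $(e_k,f_k)$, the sequence has $(e_kA,f_kB)$ as a weak cluster point in $L_1(M)\times L_1(N)$. Mazur's theorem gives convex combinations $(A_k,B_k)$ of its terms of index at least $k$ such that
$$\|e_k(A_k-A)\|_1+\|f_k(B_k-B)\|_1\le1/k.$$
By concavity, $(A_k,B_k)$ is still maximizing. Put $S_k=e_k^\perp A_ke_k^\perp$ and $T_k=f_k^\perp B_kf_k^\perp$. Then $A_k-A-S_k\to0$ and $B_k-B-T_k\to0$ in norm, so
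$$\Psi(A+S_k,B+T_k)\to\sup\Psi.$$

Now let $(A',B')$ be any positive pair. We have $e_kA'e_k\to A'$, and $e_kA'e_k$ and $S_k$ have orthogonal supports. Hence (A) gives $(A'+S_k)^{1/p}-A'^{1/p}-S_k^{1/p}\to0$ in $L_p$. Moreover $S_k^{1/p}\to0$ weakly, again by (A). The same holds for $B'$ and $T_k$. Consequently
$$\Psi(A'+S_k,B'+T_k)=\Psi(A',B')+\Psi_0(S_k,T_k)+o(1).$$
Subtracting the same identity for $(A,B)$, we get $\Psi(A',B')\le\Psi(A,B)$. This proves the claim.

For $h\in L_{p'}(M)_+$, the unique maximizer of $\mathrm{tr}(ha)-\|a\|_p^p/p$ over $a\ge0$ is given by $a^{p-1}=h$. Applying this in each variable, we find
$$A^{1/p'}=v^*(B^{1/q'})+\varepsilon D^{1/p'},\qquad B^{1/q}=v(A^{1/p})+\varepsilon E^{1/q}.$$
So $A,B$ are faithful and satisfy the stated inequalities. If $\mu=\max(\mathrm{tr}A,\mathrm{tr}B)$ exceeded $1$, these equations would give $\mu^{1/p'}\le(\|v\|+\varepsilon)\mu^{1/q'}$ or $\mu^{1/q}\le(\|v\|+\varepsilon)\mu^{1/p}$. Both are impossible because $q\le p$. ∎

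## §3. Main results.

By Proposition 2.1, Theorem 0.1 follows from the next statement.

**Theorem 3.1.** *Let $q\le p$. If $u\colon S\to L_q(N)$ satisfies $\nu(u)\le1$, then it has an extension with $\|\tilde u\|_{dec}\le1$.*

**Proof.** Let $W=L_p(M)\otimes L_{q'}(N)$, and let $W_{sa}$ be the real span of the tensors of self-adjoint elements. For $(w_1,w_0,w_2)\in W_{sa}\times W\times W_{sa}$, consider all representations by finite sums
$$w_1=\sum h_l\otimes k_l-\sum[\xi_m,\xi_m],\qquad w_2=\sum h'_l\otimes k'_l-\sum[\eta_m,\eta_m],$$
$$w_0=\sigma+\sum[\xi_m,\eta_m],$$
with $h_l,k_l,h_l',k_l'$ positive and $\sigma\in S\otimes L_{q'}(N)$. Such representations exist, since every elementary tensor is a bracket and every positive elementary tensor has the form $[\xi,\xi]$. Let $P(w_1,w_0,w_2)$ be the infimum of
$$\sum\|h_l\|\|k_l\|+\sum\|h'_l\|\|k'_l\|+2\,\mathrm{Re}\langle u,\sigma\rangle.\tag{3.1}$$

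We claim that (3.1) is non-negative for every representation of $(0,0,0)$. Let $\lambda$ and $\lambda'$ be strictly larger than the first and second sums in (3.1). Apply Lemma 2.3 twice, to get $\xi_m=t_m(a\otimes b)$ and $\eta_m=t'_m(a'\otimes b')$. Then $t=\sum t_m^*t'_m$ satisfies $\|t\|_{\max}\le1$, and
$$-\sigma=[a\otimes b,\ t(a'\otimes b')].$$
The second legs of $t$ lie in $\mathrm{supp}(b')\,N\,\mathrm{supp}(b)$, on which $y\mapsto b'yb$ is injective. Since $\sigma\in S\otimes L_{q'}(N)$, it follows that $ata'\in S\otimes N^{op}$. Hence $2|\langle u,\sigma\rangle|\le2\sqrt{\lambda\lambda'}\le\lambda+\lambda'$, which proves the claim.

Thus $P$ is a finite sublinear functional. By the Hahn–Banach theorem it dominates a real linear functional, which we write as
$$\langle v_1,w_1\rangle+2\,\mathrm{Re}\langle\tilde u,w_0\rangle+\langle v_2,w_2\rangle$$
with $v_1,\tilde u,v_2$ complex linear on $W$. We test the domination on three kinds of triples.

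- The triples $(0,\sigma,0)$ show that $\tilde u=u$ on $S\otimes L_{q'}(N)$.
- The triples $(-[\xi,\xi],[\xi,\eta],-[\eta,\eta])$ give (1.1) for $\tilde u,v_1,v_2$.
- The triples $(h\otimes k,0,0)$ and $(0,0,h\otimes k)$ give $\langle v_j,h\otimes k\rangle\le\|h\|\|k\|$ for positive $h,k$.

Any $h\in L_p(M)$ is a product $a^*a'$ with $\|a\|^2=\|a'\|^2=\|h\|$, and similarly in $L_{q'}(N)$. By the Cauchy–Schwarz inequality and (1.1), the three bilinear forms therefore have norm at most $1$. If $q>1$ they define maps into $L_q(N)$. If $q=1$ we first take normal parts in the second variable, which does not affect $u$. ∎

We now specify the compatibility in Theorem 0.2. Fix a weight on $M$ which is a sum of normal positive functionals whose supports are mutually orthogonal and add up to $1$. Every algebra has such a weight, and every faithful normal semifinite trace is one. Fix such a weight on $N$ as well.

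Let $F$ denote a finite selection of these functionals on both algebras. The sums of their supports are $e_F\in M$ and $f_F\in N$, and the sums of their densities are $D=D_F$ and $E=E_F$. Put
$$M_F=e_FMe_F,\quad N_F=f_FNf_F,\quad M_0=\bigcup_FM_F,\quad N_0=\bigcup_FN_F.$$
The maps $j_p(x)=D^{1/2p}xD^{1/2p}$ and $j_{q'}(y)=E^{1/2q'}yE^{1/2q'}$ are well defined on $M_0$ and $N_0$. We identify $u\in\mathcal D_{p,q}$ with the form
$$\hat u(x,y)=\mathrm{tr}\big(u(j_px)\,j_{q'}y\big)\quad\text{on }M_0\times N_0.$$
For traces this is the usual compatibility.

For any bilinear form $\beta$ on $M_0\times N_0$, let
$$\|\beta\|_{p,q}=\sup|\beta([\alpha\otimes\gamma,\ t(\alpha'\otimes\gamma')])|,\tag{3.2}$$
the bracket being given by the same formula as in §1. The supremum is over all $F$, all $t\in M\otimes N^{op}$ with $\|t\|_{\max}\le1$, and all $\alpha,\alpha'\in M_F$ and $\gamma,\gamma'\in N_F$ such that
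$$\|\alpha D^{1/2p}\|_{2p},\quad\|\alpha'D^{1/2p}\|_{2p},\quad\|E^{1/2q'}\gamma\|_{2q'},\quad\|E^{1/2q'}\gamma'\|_{2q'}\ \le1.$$

**Lemma 3.2.** *Let $q\le p$. Then $\|\hat u\|_{p,q}=\|u\|_{dec}$ for $u\in\mathcal D_{p,q}$. A form with $\|\beta\|_{p,q}<\infty$ belongs to $\mathcal D_{p,q}$ as soon as it is separately normal on each $M_F\times N_F$. This condition is automatic if $p<\infty$ and $q>1$.*

**Proof.** We have $\|\hat u\|_{p,q}=\nu(u)$, by density for finite exponents and by normality for infinite ones. So the first assertion follows from Proposition 2.1 and Theorem 3.1.

Suppose $\|\beta\|_{p,q}\le1$ and fix $F$. Regard $\beta(\alpha^*\alpha',\gamma'\gamma^*)$ as a function of $a=\alpha D^{1/2p}$, $a'=\alpha'D^{1/2p}$, $b=E^{1/2q'}\gamma$ and $b'=E^{1/2q'}\gamma'$. It extends to a contractive form $\Lambda$ on $L_{2p}(M_F)^2\times L_{2q'}(N_F)^2$, and $\Lambda(xa,a',b,b')=\Lambda(a,x^*a',b,b')$ for $x\in M_F$.

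This form depends on $a,a'$ only through $a^*a'$. Indeed, suppose $a_1^*a_1'=a_2^*a_2'$. By (B) we can write $a_i=x_im$ and $a_i'=x_i'm'$ with $m,m'\ge0$ and $x_1^*x_1'=x_2^*x_2'$. Then $\Lambda(a_i,a'_i,b,b')=\Lambda(m,x_i^*x_i'm',b,b')$ is independent of $i$. Likewise $\Lambda$ depends on $b,b'$ only through $b'b^*$. Choosing optimal factorizations of $j_px$ and $j_{q'}y$, we obtain
$$|\beta(x,y)|\le\|j_px\|_p\|j_{q'}y\|_{q'}.\tag{3.3}$$
This proves the last assertion.

If $\beta$ is separately normal on $M_F\times N_F$, then (3.3) shows that it is given there by a map $u_F\colon L_p(M_F)\to L_q(N_F)$ with $\nu(u_F)\le1$. Theorem 3.1 provides contractions $v_{1,F},v_{2,F}$ satisfying (1.1) with $u_F$. Extend the three forms to $L_p(M)\times L_{q'}(N)$ by compression. Take a pointwise cluster point as $F$ increases, and take normal parts in any variable with infinite exponent. The result is a map $u\in\mathcal D_{p,q}$ with $\hat u=\beta$. ∎

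**Proof of Theorem 0.2.** Write $Y_j=\mathcal D_{p_j,q_j}$, and let $\Omega$ be the strip $0<\mathrm{Re}\,z<1$. Extend $1/p$ and $1/q'$ affinely to functions $1/p(z)$ and $1/q'(z)$ on $\bar\Omega$.

Let $\mathcal G$ be the set of functions $g$, from $\bar\Omega$ to the forms on $M_0\times N_0$, with the following properties. We have $g(\theta)=0$, each scalar function $g(\cdot)(x,y)$ is Lipschitz on $\bar\Omega$ and analytic in $\Omega$, and
$$\|g(j+is)-g(j+is')\|_{p_j,q_j}\le|s-s'|\qquad(j=0,1;\ s,s'\in\mathbb R).$$
Apply (3.3) and the maximum principle to the difference quotients
$$g_h(z)=\frac{g(z+ih)-g(z)}{ih},\qquad h>0.$$
This gives $|g'(z)(x,y)|\le\kappa_F\|x\|\|y\|$ on $M_F\times N_F$, with $\kappa_F$ independent of $g$ and $z$. Hence $\mathcal G$ is compact for pointwise convergence, and so is
$$\mathcal K=\{g'(\theta):g\in\mathcal G\}.$$
By the definition of the upper method [BL, 4.1], $\mathcal K$ contains the open unit ball of $(Y_0,Y_1)^\theta$.

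*Step 1: $\mathcal K$ lies in the closed unit ball of $\mathcal D_{p,q}$.*

Fix $g\in\mathcal G$, $F$ and $t$. With $\beta=g_h(z)$, the expression in (3.2) is a bounded analytic family of forms in the four variables $\alpha,\alpha',\gamma,\gamma'$. On each boundary line it is contractive for the corresponding norms. By (D) and multilinear interpolation of analytic families,
$$\|g_h(z)\|_{p(\sigma),q(\sigma)}\le1\qquad(\sigma=\mathrm{Re}\,z).$$
Letting $h\to0$, we get the same bound for $g'(z)$. Since $p(\sigma)<\infty$ and $q(\sigma)>1$ for all $0<\sigma<1$, Lemma 3.2 applies. In particular $g'(z)$ is separately normal on each $M_F\times N_F$ for every $z\in\Omega$.

*Step 2: $\mathcal K$ lies in the closed unit ball of $(Y_0,Y_1)^\theta$.*

Separately normal forms on $M_F\times N_F$ make up a norm closed subspace. By Step 1 and integration, $g(z)$ belongs to it for all $z\in\bar\Omega$. By Lemma 3.2, $s\mapsto g(j+is)-g(j)$ is therefore a $1$-Lipschitz function with values in $Y_j$.

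Let $G$ be the Poisson integral of these two boundary functions. It is continuous, harmonic and of at most linear growth, with values in $Y_0+Y_1$. Testing on pairs $(x,y)$ gives
$$g(z)=G(z)+(1-\mathrm{Re}\,z)\,g(0)+(\mathrm{Re}\,z)\,g(1).$$
The Cauchy–Riemann equations show that $g(1)-g(0)\in Y_0+Y_1$. Then $g(\theta)=0$ shows that $g(0)\in Y_0+Y_1$. So $g$ belongs to Calderón's class, with norm at most $1$.

*Step 3: $\mathcal K$ contains the open unit ball of $\mathcal D_{p,q}$.*

Let $\|u\|_{dec}<1$. The compressions of $\hat u$ to $M_F\times N_F$ converge pointwise to $\hat u$, and $\mathcal K$ is closed. Compressions and inclusions are compatible c.p. contractions for all exponents. So we may assume $M=M_F$ and $N=N_F$.

Choose $v_1,v_2$ of norm $<1$ satisfying (1.1), and let $A_i,B_i$ be given by Theorem 2.4 for $v_i$. Let $\mathcal H$ be the Hilbert $M$-$N$-bimodule obtained from pairs $(\xi,\eta)$ with the squared seminorm
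$$\langle v_1,[\xi,\xi]\rangle+2\,\mathrm{Re}\langle u,[\xi,\eta]\rangle+\langle v_2,[\eta,\eta]\rangle.$$
Its inner product is taken linear in the second variable. Put
$$\zeta_1=(A_1^{1/2p}\otimes B_1^{1/2q'},\,0),\qquad\zeta_2=(0,\,A_2^{1/2p}\otimes B_2^{1/2q'}).$$
The inequalities of Theorem 2.4 give $\|x\zeta_i\|\le\|xA_i^{1/2}\|_2$ and $\|\zeta_iy\|\le\|B_i^{1/2}y\|_2$. Bilinear interpolation and (D) yield
$$\|x\zeta_iy\|\le\|xA_i^{1/2s}\|_{2s}\|B_i^{1/2s'}y\|_{2s'}\qquad(1\le s\le\infty).$$
Since $q_j'\ge p_j'$ and $\mathrm{tr}B_i\le1$, Hölder's inequality gives
$$\|x\zeta_iy\|\le\|xA_i^{1/2p_j}\|_{2p_j}\|B_i^{1/2q_j'}y\|_{2q_j'}\qquad(j=0,1).\tag{3.4}$$

For $\varepsilon>0$ put $\tilde A_i=A_i+\varepsilon D$ and $\tilde B_i=B_i+\varepsilon E$, and define
$$c_i(z)=D^{1/2p(z)}\tilde A_i^{-1/2p(z)},\qquad d_i(z)=\tilde B_i^{-1/2q'(z)}E^{1/2q'(z)},$$
$$\zeta_i(z)=c_i(z)\,\zeta_i\,d_i(z),\qquad\beta_z(x,y)=\langle\zeta_1(\bar z),\ x\,\zeta_2(z)\,y\rangle.$$
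By (A) and (C), $\beta_z(x,y)$ is bounded and continuous on $\bar\Omega$ and analytic in $\Omega$.

Let $\mathrm{Re}\,z=j$. Since $A_i\le\tilde A_i$, we have
$$\|\alpha c_i(z)A_i^{1/2p_j}\|_{2p_j}\le\|\alpha c_i(z)\tilde A_i^{1/2p_j}\|_{2p_j}=\|\alpha D^{1/2p_j}\|_{2p_j},$$
and there is a similar estimate for $d_i(z)$. So (3.4) implies
$$\|\alpha\,\zeta_i(z)\,\gamma\|\le\|\alpha D^{1/2p_j}\|_{2p_j}\|E^{1/2q_j'}\gamma\|_{2q'_j}.$$
For $\beta=\beta_z$, the expression in (3.2) is $\langle\alpha\zeta_1(\bar z)\gamma,\ t(\alpha'\zeta_2(z)\gamma')\rangle$. Hence $\|\beta_z\|_{p_j,q_j}\le1$. The primitive of $z\mapsto\beta_z$ vanishing at $\theta$ thus belongs to $\mathcal G$, and $\beta_\theta\in\mathcal K$.

It remains to let $\varepsilon\to0$. The contraction $w=A_i^{1/2p}\tilde A_i^{-1/2p}$ satisfies $w\tilde A_i^{1/2p}=A_i^{1/2p}$, so $wA_i^{1/2p}\to A_i^{1/2p}$ by (A). As $A_i$ is faithful, $A_i^{1/2p}M$ is dense in $L_{2p}(M)$. Thus $wh\to h$ for every $h\in L_{2p}(M)$, and
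$$c_i(\theta)A_i^{1/2p}=(wD^{1/2p})^*\to D^{1/2p}.$$
Similarly $B_i^{1/2q'}d_i(\theta)\to E^{1/2q'}$. Therefore $\beta_\theta\to\hat u$ pointwise, and $\hat u\in\mathcal K$. ∎

**Remark.** The endpoint spaces cannot be replaced by spaces of c.b. maps in general. Let $N$ be the von Neumann algebra of a free group with generators $g_i$. By [HP],
$$\Big\|\sum\lambda(g_i)\otimes X_i\Big\|\le2\|(X_i)\|_{R\cap C},\tag{3.5}$$
where $\|(X_i)\|_{R\cap C}=\max(\|\sum X_iX_i^*\|^{1/2},\|\sum X_i^*X_i\|^{1/2})$. The map $u\colon\ell_p^n\to L_p(N)$, $e_i\mapsto\lambda(g_i)$, has c.b. norm at most $2\sqrt n$ for $p=\infty$ and $1$ for $p=1$. Its interpolated norm is thus at most $(2\sqrt n)^{1/p'}$. On the other hand, $t=\sum e_i\otimes\lambda(g_i)^*$ in (1.3) shows that $\|u\|_{dec}\ge n^{1/p'}$.

## §4. Converses and applications.

We need a criterion of Pisier [P4], stated here for $N^{op}$ acting on $L_2(N)$. For $x_i\in N\subset B(H)$, let $\|(x_i)\|_{R+C}$ be the infimum of $\|\sum\alpha_i^*\alpha_i\|^{1/2}+\|\sum\beta_i\beta_i^*\|^{1/2}$ over all decompositions $x_i=\alpha_i+\beta_i$ in $B(H)$. Then $N$ is injective iff there is a constant $C$ such that, for all finite families in $N$,
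$$\Big\|\xi\mapsto\sum x_i\xi y_i\Big\|_{B(L_2(N))}\le C\|(x_i)\|_{R+C}\|(y_i)\|_{R\cap C}.\tag{4.1}$$

**Proof of Theorem 0.3.** Clearly (i) implies (ii).

Assume (iii). If $q\le p$, then (i) follows from Theorem 0.1. If $N$ is finite dimensional, every bounded map into $L_q(N)$ has finite rank and is decomposable.

If $q=\infty$ and $N$ is subhomogeneous, then $N$ is a finite sum of matrix algebras over commutative von Neumann algebras. Passing to entries, we may assume $N$ commutative. Then $N$ is the range of a positive projection on some $\ell_\infty(I)$. A bounded map into $\ell_\infty(I)$ is a bounded family of functionals, and each of these is a combination of four positive functionals of no larger norm. Positive maps into a commutative algebra are c.p., so (i) holds.

Now assume (ii). Then there is a constant $\kappa$ such that
$$\|u\|_{dec}\le\kappa\|u\|_r\quad\text{for all }k\text{ and all }u\colon S_p^k\to L_q(N).\tag{4.2}$$
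Otherwise, choose maps $u_j$ with $\|u_j\|_r\le2^{-j}$ and $\|u_j\|_{dec}\ge j$, and let them act on disjoint diagonal blocks of $L_p(B(\ell_2))$. Their sum would be regular and not decomposable.

*Case $q\le p$.* Fix $x_1,\dots,x_n\in N$ with $\|(x_i)\|_{R+C}\le1$. Let $K<\infty$ be the supremum of the left side of (4.1) over $\|(y_i)\|_{R\cap C}\le1$. We shall show that $K\le2\sqrt2\,\kappa$.

Choose anticommuting self-adjoint unitaries $\gamma_1,\dots,\gamma_n$ in some $M_k$. We use the normalized trace $\tau$ on $M_k$, which does not affect (4.2). For $c,c'$ in the unit ball of $L_{2q}(N)$, define
$$u(h)=\sum_i\tau(\gamma_ih)\,c^*x_ic'\qquad(h\in L_p(M_k)).$$
Since $\|\sum\lambda_i\gamma_i\|\le\sqrt2\|\lambda\|_2$, we have $\sum_i|\tau(\gamma_ih)|^2\le2\|h\|_1^2$.

Let $X=a^*ta'\in L_p(M_k)\otimes M_m$, with all three factors of norm at most $1$, and put $X_i=(\tau\otimes I)(\gamma_iX)$. For a unit vector $\zeta\in\mathbb C^m$, the coordinates $t_l\in M_k$ of $t\zeta$ satisfy $\sum t_l^*t_l\le1$. Hence
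$$\sum_i\|X_i\zeta\|^2\le2\sum_l\|a^*t_la'\|_1^2\le2\|a\|_2^2\sum_l\|t_la'\|_2^2\le2.$$
The same holds for $X^*$, so $\|(X_i)\|_{R\cap C}\le\sqrt2$. By the Cauchy–Schwarz inequality, $\|\sum x_i\otimes X_i\|\le\sqrt2$. Thus $\|u\|_r\le\sqrt2$, and $\nu(u)\le\sqrt2\,\kappa$ by (4.2) and Proposition 2.1.

Take $a=a'=1$ in (1.3). Every unit vector of $L_2(N)$ is a product $cb$ of unit vectors of $L_{2q}(N)$ and $L_{2q'}(N)$. So for every contraction $t\in M_k\otimes N^{op}$,
$$\Big\|\xi\mapsto\sum x_i\xi t_i\Big\|\le\sqrt2\,\kappa,\qquad\text{where }t_i=(\tau\otimes I)(\gamma_it).\tag{4.3}$$

We finish with the truncation argument of Haagerup and Musat [HM], carried out in $M_k\otimes N^{op}$. Let $\|(y_i)\|_{R\cap C}\le1$ and $Y=\sum\gamma_i\otimes y_i$. We have
$$\tau(\gamma_i\gamma_j\gamma_l\gamma_m)=\delta_{ij}\delta_{lm}-\delta_{il}\delta_{jm}+\delta_{im}\delta_{jl}.$$
So $(\tau\otimes I)(|Y|^4)$ is a sum of three terms. Each has norm at most $1$, the middle one by the Cauchy–Schwarz inequality. The same holds for $Y^*$.

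Write $Y=w|Y|$, and put $t=w\min(|Y|,1)$ and $Z=Y-t$. Since $(s-1)_+\le s^2/4$, we have $Z^*Z\le|Y|^4/16$ and $ZZ^*\le|Y^*|^4/16$. By Bessel's inequality, the coefficients $Z_i=y_i-t_i$ satisfy $\|(Z_i)\|_{R\cap C}\le\sqrt3/4<1/2$. Together with (4.3), this gives $K\le\sqrt2\,\kappa+K/2$. So (4.1) holds and $N$ is injective.

*Case $p<q<\infty$.* Let $u\colon S_p^k\to\ell_q^{k^2}$ send a matrix to the list of its entries. If $X=a^*ta'$ with $\|t\|\le1$, then
$$\|X_{ij}\|\le\|ae_i\|\,\|a'e_j\|,\qquad\big\|(\|ae_i\|)_i\big\|_{2p}\le\|a\|_{2p}.\tag{4.4}$$
Hölder's inequality gives $\|u\|_r\le k^{(2/q-1/p)_+}$.

If (0.2) is c.p., apply it to the positive matrix $\left(\begin{smallmatrix}e_{ii}&e_{ij}\\e_{ji}&e_{jj}\end{smallmatrix}\right)$ and read the coordinate $(i,j)$. This gives $2\le v_1(e_{ii})_{ij}+v_2(e_{jj})_{ij}$. Summing over $i,j$, we get $2k^2\le k^{1+1/q'}(\|v_1\|+\|v_2\|)$. Hence $\|u\|_{dec}\ge k^{1/q}$, and $\|u\|_{dec}/\|u\|_r\to\infty$.

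If $N$ is infinite dimensional, choose positive unit vectors $h_l\in L_q(N)$, $l\le k^2$, with orthogonal supports. They give a c.p. isometric embedding of $\ell_q^{k^2}$, with the c.p. contractive left inverse $h\mapsto(\mathrm{tr}(hh_l^{q-1}))_l$. This contradicts (4.2).

*Case $p<q=\infty$.* Let $u\colon S_p^k\to M_k$ be the Schur multiplier by the Fourier matrix $c$, whose entries have modulus $1$ and whose trace norm is $k^{3/2}$. For $p=1$, (4.4) gives $\|u\|_r\le1$. For $p=\infty$ we have $\|u\|_r\le\sqrt k$. The spaces $L_p(M_k;M_n)$ form an interpolation scale [P1, §1], so $\|u\|_r\le k^{1/2p'}$.

If (0.2) is c.p., then the matrix with blocks $(v_1(e_{ij})_{ij})$, $c$, $c^*$, $(v_2(e_{ij})_{ij})$ is positive. Hence $k^{3/2}\le k\max(\|v_1\|,\|v_2\|)$, that is, $\|u\|_{dec}\ge\sqrt k$. Again the ratio is unbounded.

If $N$ is not subhomogeneous, it contains a copy of every $M_k$, with a c.p. contractive left inverse by Arveson's extension theorem. This contradicts (4.2). ∎

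**Remark.** In the last two cases, the upper estimates hold with any $C^*$-algebra in place of $M_n$. So Theorem 0.1 fails for every pair $p<q$.

The next proof uses analytic families of the kind that occur in the interpolation of amalgamated $L_p$-spaces [JP].

**Proof of Theorem 0.4.** The case $p=\infty$ holds by definition. Let $2\le p<\infty$ and $\|u\|_r<1$.

Take $X\in L_p(M_n(M))$ of norm $1$. Write $X=P^{1/2p}wP'^{1/2p}$, where $P=|X^*|^p$, $P'=|X|^p$ and $w$ is a partial isometry. Put $A=\sum P_{ii}$ and $A'=\sum P'_{ii}$, identified with $1\otimes A$ and $1\otimes A'$. Then $P\le nA$ and $P'\le nA'$. For $z_1,z_2\in\bar\Omega$ set
$$Y(z_1,z_2)=(A^{-z_1/2}P^{z_1/2})\,w\,(P'^{z_2/2}A'^{-z_2/2}).$$
We have $X=A^{1/2p}\,Y(1/p,1/p)\,A'^{1/2p}$. According as $(\mathrm{Re}\,z_1,\mathrm{Re}\,z_2)$ equals $(0,0)$, $(1,0)$ or $(0,1)$, the matrix $Y=Y(z_1,z_2)$ satisfies
$$\|Y\|\le1,\qquad\sum_{i,j}Y_{ij}Y_{ij}^*\le1,\qquad\text{or}\qquad\sum_{i,j}Y_{ij}^*Y_{ij}\le1.\tag{4.5}$$

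In the same way, write a unit vector $W\in L_{p'}(M_n(N))$ as $B^{1/2p'}Z(1/p',1/p')B'^{1/2p'}$. Consider
$$\Phi(z_1,z_2)=\sum_{i,j}\mathrm{tr}\Big(u\big(A^{1/2p}Y(z_1,z_2)_{ij}A'^{1/2p}\big)\,B^{1/2p'}Z(1-z_2,1-z_1)_{ji}\,B'^{1/2p'}\Big).$$
By (A) and (C), $\Phi$ is bounded and continuous on $\bar\Omega^2$ and analytic inside.

In each case of (4.5), we may view $Y$ as a contractive square matrix, row or column. Regularity gives
$$u(A^{1/2p}Y_{ij}A'^{1/2p})=b^*Y'_{ij}b',$$
where $b,b'$ are in the unit ball of $L_{2p}(N)$ and $Y'$ satisfies the same inequality as $Y$. Then
$$\Phi=\sum\mathrm{tr}(\beta Y'_{ij}\beta'Z_{ji}),$$
where $\beta=B'^{1/2p'}b^*$ and $\beta'=b'B^{1/2p'}$ are in the unit ball of $L_2(N)$.

In the second and third cases, $Z$ satisfies the same inequality as $Y'$, and the Cauchy–Schwarz inequality gives $|\Phi|\le1$. In the first case, $Z=dw'd'$ with $\|w'\|\le1$, $\sum(dd^*)_{ii}\le1$ and $\sum(d'^*d')_{ii}\le1$. Then $d'\beta$ and $\beta'd$ lie in the unit ball of $L_2(M_n(N))$, and
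$$|\Phi|=|\mathrm{tr}\big((d'\beta)Y'(\beta'd)w'\big)|\le1.$$

The three lines lemma now gives $|\Phi|\le1$ for the real parts $(1/2,1/2)$. Since $p\ge2$, a second application gives $|\Phi(1/p,1/p)|\le1$. This value is the pairing of $(I\otimes u)X$ with $W$, so $\|u\|_{cb}\le1$.

Next let $1<p<2$. Let $\epsilon_i,\epsilon'_j$ be independent random signs on a probability space $\Sigma$. Let $N$ be the von Neumann algebra of the free group with generators $g_{ij}$. Define
$$u(f)=\sum_{i,j}f_{ij}\,\lambda(g_{ij}),\qquad f_{ij}=\mathbb E(f\epsilon_i\epsilon_j').$$
For $f\in L_p(\Sigma;M_n)$ and a unit vector $\zeta$, the dual form of Bonami's inequality [Bo] gives
$$\Big(\sum\|f_{ij}\zeta\|^2\Big)^{1/2}\le(p'-1)\|f\zeta\|_{L_p(\ell_2^n)}\le(p'-1)\|f\|_{L_p(M_n)}.$$
The same holds for $f^*$. By (3.5), $u\colon L_p(\Sigma)\to L_p(N)$ is regular.

The matrix $(\epsilon_i\epsilon'_j)_{i,j\le n}$ has rank one at each point, and its $L_p$-norm is $n$. Its image $G=(\lambda(g_{ij}))_{i,j\le n}$ satisfies $\|G\|_2=n$, and $\|G\|_\infty\le2\sqrt n$ by (3.5). From $\|G\|_2^2\le\|G\|_p^p\|G\|_\infty^{2-p}$ we get
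$$\|G\|_p\ge2^{1-2/p}\,n^{1/2+1/p}.$$
Since $p<2$, the map $u$ is not c.b.

For $p=1$, take a non-injective finite algebra $N$. Theorem 0.3 gives a regular map $u\colon S_1\to L_1(N)$ which is not decomposable. If $u$ were c.b., then $u^*\colon N\to B(\ell_2)$ would be decomposable by Wittstock's theorem. Taking normal parts in (1.1), so would $u$. ∎

**Corollary 4.1.** *For arbitrary $M,N$ and $1\le p\le\infty$, every decomposable map $u\colon L_p(M)\to L_p(N)$ satisfies $\|u\|_{cb}\le\|u\|_{dec}$.*

**Proof.** For $p\ge2$, combine Proposition 2.1 with Theorem 0.4. For $p<2$, apply this to $u^*$. ∎

Le Merdy and Zadeh [LZ] call a map between semifinite $L_p$-spaces *$S^1$-bounded* if it acts with uniformly bounded norms on their spaces $L^p(M;S_n^1)$. The norm of $[T(e_{ij})]$ in $L^p(M;S^1_n)$ is the infimum of $\|b\|_{2p}\|\Theta\|_{dec}\|b'\|_{2p}$ over the factorizations $T=b\,\Theta(\cdot)\,b'$ with $\Theta\colon M_n\to M$. They ask whether $S^1$-bounded maps are always c.b.

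**Corollary 4.2.** *Let $1<p<\infty$. Every $S^1$-bounded map between semifinite $L_p$-spaces is c.b. if and only if $p\le2$.*

**Proof.** By the factorization in the proof of Proposition 2.1, the norm just described is $\|T\|_{dec}$ for $T\colon M_n\to L_p(M)$. This equals $\nu(T)$ by Proposition 2.1 and Theorem 3.1. By (1.3), it is therefore the norm of $T$ in the dual of $L_{p'}(M;M_n)$. So a map is $S^1$-bounded iff its adjoint is regular, and Theorem 0.4 applies. ∎
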